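\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[linktoc=page]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{teo}[prop]{Theorem}
\newtheorem*{main-teo}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{obs}[prop]{Remark}
\newtheorem*{obs*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\newcommand{\C}{\mathbb C}
\newcommand{\SN}{\mathbb S_N^+}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\hook}{\mathbin{\lrcorner}}

\title{A short proof of identifiability\\ in secant varieties to spinor varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

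\maketitle

\begin{abstract}
\noindent Galgano determined which points of the secant variety of lines to a spinor variety are identifiable, and which are tangential-identifiable. We give an elementary proof of this theorem by attaching to a spinor $p$ the set of vectors $v$ such that $v\cdot p$ is pure or zero. A comparison of degrees in the exterior algebra shows that, beyond the two smallest orbits, this set consists of two maximal isotropic subspaces for a secant point and of one for a tangent point. These subspaces give the two summands and the point of tangency, respectively.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $X\subset\mathbb P^M$ be a smooth complex projective variety. Its secant variety of lines $\sigma_2(X)$ is swept out by the lines joining two points of $X$ and by the tangent lines, and the latter sweep out the tangential variety $\tau(X)$. A point is \emph{identifiable} when exactly one pair of points of $X$ contains it in its span, and \emph{tangential-identifiable} when it belongs to the tangent space at exactly one point of $X$.

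For a homogeneous variety $X$ both properties are constant along orbits, so one may hope to decide them at every point. We consider the \emph{spinor variety} $\SN\subset\mathbb P(\ext^{ev}\C^N)$, whose points $[a]$ correspond to the maximal isotropic subspaces $H_a\subset\C^{2N}$ in one of the two families. The case $N=6$ is classical \cite{LM01,AR03}, and a local description of $\sigma_2(\SN)$ for all $N$ is due to Manivel and Micha\l ek \cite{MM15}. Galgano \cite{Gal23} showed that the orbits in $\sigma_2(\SN)$ form two series: the sets $\Sigma_{l,N}$ of sums $[a+b]$ with $\dim(H_a\cap H_b)=N-2l$, and the sets $\Theta_{l,N}$ of tangent points of rank $2l$. The main theorem of that paper is the following.

\begin{main-teo}[Galgano]
No point of $\Sigma_{2,N}$ is identifiable. For $l\geq3$, every point of $\Sigma_{l,N}$ is identifiable and every point of $\Theta_{l,N}$ is tangential-identifiable.
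\end{main-teo}

The original proof specializes the nonabelian apolarity of \cite{LO13} to a homogeneous vector bundle on $\SN$. It identifies the apolarity map by means of the Borel--Weil theorem and Pieri's formula, computes the common zeros of the sections in its kernel, and reduces each secant orbit to the dense orbit for a smaller spinor variety. The analogous theorem for Grassmannians is in \cite{GS22}. Both were later extended to all cominuscule varieties in \cite{Gal24}, within a Lie-theoretic study of the orbit poset that builds on the parabolic orbits of \cite{RRS92}.

The purpose of this note is to prove the Main Theorem directly from Clifford multiplication. To a spinor $p$ we attach the cone
\[ Z_p:=\{v\in\C^{2N}\mid v\cdot p\ \text{is pure or zero}\}\ . \]
If $p=c+d$ with $c,d$ pure, then every $v\in H_c$ kills $c$ and leaves $v\cdot d$, which is pure or zero. Hence $H_c\subset Z_p$, and the same holds if $p$ is tangent at $[c]$. On the other hand, for $l\geq3$ a few lines of exterior algebra give
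\[ Z_p=H_a\cup H_b\ \ \text{for } [p]=[a+b]\in\Sigma_{l,N}\ ,\qquad Z_p=H_a\ \ \text{for } [p]\in\Theta_{l,N}\text{ tangent at }[a]\ . \]
So there is no choice for $[c]$. The argument treats all $l\geq 3$ at once. It needs no apolarity, vector bundles, root systems or equations of $\SN$, and no knowledge of the orbit poset or of $\dim\sigma_2(\SN)$. Beyond the textbook construction of $\SN$, its only input is Witt's extension theorem. It is specific to spinors, and does not aim at the generality of \cite{Gal24}.

Some of the ingredients are borrowed. Killing summands by a contraction and testing whether the result has rank one is a familiar way to prove uniqueness of tensor decompositions (cf.\ \cite{Kru77}). Comparing degrees is the standard way to compute the annihilator of a sum of two pure spinors (cf.\ \cite[III.1.12]{Che54}, \cite[Lemma 3.4]{Gal23}); we apply it to $v\cdot p$ in place of $p$. The identity that settles the case $l=2$ is a one-parameter version of \cite[Example 4.2]{Gal23}. What we add is the use of $Z_p$ and its computation.

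\medskip
Sec.\ \ref{sec:prelim} collects the definitions, and Sec.\ \ref{sec:cone} introduces the cone $Z_p$. The Main Theorem is the union of Proposition \ref{prop:two} and Theorem \ref{thm:secant} in Sec.\ \ref{sec:secant}, and of Theorem \ref{thm:tangent} in Sec.\ \ref{sec:tangent}.

\section*{Notation}

Throughout, $E$ is a complex vector space with basis $e_1,\dots,e_N$, and $f_1,\dots,f_N$ is the dual basis of $E^\vee$. We write $\one$ for the unit of the exterior algebra $\ext E$ and set $\be_{[k]}:=e_1\wedge\dots\wedge e_k$. \emph{Degree} refers to the grading of $\ext E$, and $f\hook x$ is the contraction of $x\in\ext E$ by $f\in E^\vee$.

\section{Preliminaries}\label{sec:prelim}

The first two paragraphs recall the construction of the spinor variety, for which see \cite[Ch.\ III]{Che54}.

\paragraph{Pure spinors.} The space $V=E\oplus E^\vee$, with quadratic form $e+f\mapsto f(e)$, acts on the space of \emph{spinors} $\ext E$ by Clifford multiplication:
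\[ (e+f)\cdot x=e\wedge x+f\hook x\ . \]
The first term raises degrees by one and the second lowers them by one. The \emph{annihilator} of $x$ is $H_x:=\{v\in V\mid v\cdot x=0\}$. For $x\neq0$ it is isotropic, and $x$ is called \emph{pure} if $\dim H_x=N$. A pure spinor is determined up to a scalar by its annihilator. For example, $\one$, $\be_{[k]}$ and all nonzero $e\in E$ are pure, with
\begin{equation}\label{eq:examples}
H_\one=E^\vee\ ,\quad H_{\be_{[k]}}=\langle e_1,\dots,e_k,f_{k+1},\dots,f_N\rangle\ ,\quad H_e=\C e\oplus\{f\in E^\vee\mid f(e)=0\}\ .
\end{equation}
The group $\Spin_{2N}$ acts on $\ext E$, and on $V$ through its quotient $\SO(V)$, so that $g(v\cdot x)=(gv)\cdot(gx)$. Therefore $H_{gx}=gH_x$, and purity is preserved.

\paragraph{Spinor varieties.} The classes of even pure spinors form the orbit $\SN=\Spin_{2N}\cdot[\one]\subset\mathbb P(\ext^{ev}E)$. Their annihilators make up one of the two families of maximal isotropic subspaces. Members of one family meet in even codimension, and isometries of determinant $-1$ exchange the families. A neighbourhood of $[\one]$ in $\SN$ is parametrized by $\exp\omega=\one+\omega+\frac12\omega\wedge\omega+\cdots$ for $\omega\in\ext^2E$. Writing $T_c\subset\ext^{ev}E$ for the affine tangent space to $\SN$ at $[c]$, we thus have
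\[ T_\one=\C\one\oplus\ext^2E\ . \]

\begin{obs}[\textsc{Setting}]
We work with $\SN$ for $N$ of either parity. This covers all spinor varieties, since those of odd spinors and those of type $B$ are projectively equivalent to some $\SN$.
\end{obs}

\paragraph{Secant and tangent points.} For $2\leq l\leq N/2$ set
\begin{align*}
\Sigma_{l,N}&:=\left\{[a+b]\mid [a],[b]\in\SN,\ \dim(H_a\cap H_b)=N-2l\right\}\ ,\\
\Theta_{l,N}&:=\Spin_{2N}\cdot\left\{[\lambda\one+\omega]\mid \lambda\in\C,\ \omega\in\ext^2E\text{ of rank }2l\right\}\ .
\end{align*}
A \emph{decomposition} of $[p]$ is an unordered pair of points $[c],[d]\in\SN$ with $p\in\langle c,d\rangle$. The point $[p]$ is \emph{identifiable} if it has exactly one decomposition, and \emph{tangential-identifiable} if $p\in T_c$ for exactly one $[c]\in\SN$. Both notions are invariant under $\Spin_{2N}$.

\paragraph{Normal form of a pair.} Let $[a],[b]\in\SN$ be distinct, and let $K=H_a\cap H_b$ have dimension $N-2l$. As $H_a=H_a^\perp$ and $H_b=H_b^\perp$, the bilinear form of $V$ pairs $H_a/K$ and $H_b/K$ perfectly. Send a basis of $K$ to $f_{2l+1},\dots,f_N$, and dual bases of complements of $K$ in $H_a$ and $H_b$ to $f_1,\dots,f_{2l}$ and $e_1,\dots,e_{2l}$. By Witt's theorem this extends to an isometry of $V$, which takes $H_a$ to $H_\one$ and $H_b$ to $H_{\be_{[2l]}}$. It preserves the families, so it lifts to $\Spin_{2N}$. After dividing $a$ and $b$ by a common scalar and rescaling the basis vector $e_1$, we may therefore assume
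\begin{equation}\label{eq:normal}
a=\one\ ,\qquad b=\be_{[2l]}\ .
\end{equation}

\begin{obs}\label{rmk:definition}
In \eqref{eq:normal}, if $l=1$ then $a+b=\exp(\be_{[2]})$ is pure. If $l\geq2$, then $v\cdot a$ and $v\cdot b$ have no degree in common, so $H_{a+b}=H_a\cap H_b$. Hence our $\Sigma_{l,N}$ is the set defined in \cite{Gal23} by the condition $\dim H_{a+b}=N-2l$.
\end{obs}

\section{The purity cone}\label{sec:cone}

\begin{Def}
The \emph{purity cone} of a spinor $p$ is
\[ Z_p:=\{v\in V\mid v\cdot p\text{ is pure or zero}\}=\{v\in V\mid \dim H_{v\cdot p}\geq N\}\ . \]
\end{Def}

It depends only on $[p]$, and $Z_{gp}=gZ_p$ for all $g\in\Spin_{2N}$.

\begin{lemma}\label{lemma:cone}
Let $[c]\in\SN$. If $p\in\langle c,d\rangle$ for some $[d]\in\SN$, or if $p\in T_c$, then $H_c\subset Z_p$.
\end{lemma}
\begin{proof}
In the first case we may assume $d=\one$, and then $H_c\cdot p\subset V\cdot\one=E$. In the second case we may assume $c=\one$, and then $H_c\cdot p\subset E^\vee\cdot(\C\one\oplus\ext^2E)\subset E$. By \eqref{eq:examples}, every element of $E$ is pure or zero.
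\end{proof}

To bound $Z_p$ from above we use the following implication, for $v\in Z_p$ and $0\neq e\in E$:
\begin{equation}\label{eq:test}
H_{v\cdot p}\subset H_e\quad\Longrightarrow\quad v\cdot p\in\C e\ .
\end{equation}
Indeed, the inclusion is an equality because $\dim H_{v\cdot p}\geq N=\dim H_e$, and pure spinors with the same annihilator are proportional.

\section{Identifiability in $\sigma_2(\SN)$}\label{sec:secant}

\paragraph{The orbit $\Sigma_{2,N}$.} Here further decompositions can be written down.

\begin{prop}\label{prop:two}
Every point of $\Sigma_{2,N}$ has infinitely many decompositions.
\end{prop}
\begin{proof}
By \eqref{eq:normal} we may take $p=\one+\be_{[4]}$. For every $t\in\C$,
\[ p=(\one+t\,\be_{[2]})+(\be_{[4]}-t\,\be_{[2]})\ . \]
The first summand is $\exp(t\,\be_{[2]})$. The second is killed by the $N$ independent vectors $e_1$, $e_2$, $e_3-tf_4$, $e_4+tf_3$, $f_5,\dots,f_N$. So both are pure, and distinct values of $t$ give distinct decompositions.
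\end{proof}

\begin{obs*}
Although the Main Theorem does not require it, the six-dimensional decomposition locus of \cite[Propositions 4.1, 4.3]{Gal23} is also visible here. By Remark \ref{rmk:definition}, $p$ is not pure and any decomposition $[c],[d]$ satisfies $H_c\cap H_d=H_p=\langle f_5,\dots,f_N\rangle$. So $[c]$ and $[d]$ lie in $\mathbb P^7=\mathbb P(\ext^{ev}\langle e_1,\dots,e_4\rangle)$, which meets $\SN$ in the smooth quadric $\mathbb S_4^+$. The decompositions thus correspond to the lines of $\mathbb P^7$ through $[p]$ that are not tangent to this quadric.
\end{obs*}

\paragraph{The orbits $\Sigma_{l,N}$ for $l\geq3$.} Now the two summands are so far apart in degree that they cannot interact even after two Clifford multiplications.

\begin{teo}\label{thm:secant}
Let $[a],[b]\in\SN$ satisfy $\dim(H_a\cap H_b)=N-2l$ with $l\geq3$, and let $p=a+b$. Then $Z_p=H_a\cup H_b$, and $[p]$ is identifiable.
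\end{teo}
\begin{proof}
Take $a=\one$ and $b=\be_{[2l]}$ as in \eqref{eq:normal}. Let $v=e+f\in Z_p$ lie outside $H_a=E^\vee$, so that $e\neq0$. Then
\[ v\cdot p=e+v\cdot b\ , \]
where $v\cdot b$ has components only in degrees $\geq2l-1\geq5$. For any $w\in V$, the spinor $w\cdot e$ lives in degrees $\leq2$ and $w\cdot(v\cdot b)$ in degrees $\geq4$. Hence $H_{v\cdot p}\subset H_e$, and \eqref{eq:test} gives $v\cdot p\in\C e$, that is, $v\cdot b=0$. Thus $Z_p\subset H_a\cup H_b$, and equality holds by Lemma \ref{lemma:cone}.

Let $[c],[d]$ be a decomposition of $[p]$. By Lemma \ref{lemma:cone} the vector space $H_c$ lies in $H_a\cup H_b$, hence in one of the two. So $[c]\in\{[a],[b]\}$, and likewise for $[d]$. Finally $[c]\neq[d]$, since $[p]$ is neither $[a]$ nor $[b]$.
\end{proof}

\section{Tangential-identifiability in $\tau(\SN)$}\label{sec:tangent}

For tangent points we prove the same inclusion $H_{v\cdot p}\subset H_e$, using the rank in place of the gap in degrees.

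\begin{teo}\label{thm:tangent}
Let $p=\lambda\one+\omega$, where $\lambda\in\C$ and $\omega\in\ext^2E$ has rank at least $6$. Then $Z_p=H_\one$. Consequently, every point of $\Theta_{l,N}$ with $l\geq3$ is tangential-identifiable.
\end{teo}
\begin{proof}
For linearly independent $e,e'\in E$ we have
\begin{equation}\label{eq:rank}
e'\wedge e\wedge\omega\neq0\ ,
\end{equation}
since otherwise $\omega=e\wedge x+e'\wedge y$ for some $x,y\in E$, which has rank at most $4$. In particular $e\wedge\omega\neq0$ whenever $e\neq0$.

Suppose that $v=e+f\in Z_p$ with $e\neq0$. Then $v\cdot p=u+e\wedge\omega$ for some $u\in E$. Let $w=e'+f'\in H_{v\cdot p}$. The components of degrees $4$ and $2$ of the equation $w\cdot(v\cdot p)=0$ are
\[ e'\wedge e\wedge\omega=0\ ,\qquad e'\wedge u+f'(e)\,\omega-e\wedge(f'\hook\omega)=0\ . \]
The first gives $e'\in\C e$ by \eqref{eq:rank}. Wedging the second with $e$ then gives $f'(e)\,e\wedge\omega=0$, so $f'(e)=0$. Hence $w\in H_e$. Now \eqref{eq:test} gives $v\cdot p\in\C e$, contradicting $e\wedge\omega\neq0$. Thus $Z_p\subset E^\vee=H_\one$, and equality holds by Lemma \ref{lemma:cone}.

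If $p\in T_c$, then $H_c\subset Z_p=H_\one$ by Lemma \ref{lemma:cone}, so $[c]=[\one]$. Every point of $\Theta_{l,N}$ with $l\geq3$ is a translate of such a $[p]$.
\end{proof}

This completes the proof of the Main Theorem. Since Lemma \ref{lemma:cone} treats secant and tangent lines alike, it also separates the two series of orbits. This was deduced in \cite[Lemma 3.11]{Gal23} from the strict inclusion $\tau(\SN)\subsetneq\sigma_2(\SN)$ for $N\geq6$.

\begin{cor}
For $l\geq3$, no point of $\Theta_{l,N}$ has a decomposition, and no point of $\Sigma_{l,N}$ lies in $\tau(\SN)$.
\end{cor}
\begin{proof}
If $p$ is as in Theorem \ref{thm:tangent} and $[c],[d]$ is a decomposition, then Lemma \ref{lemma:cone} forces $[c]=[d]=[\one]$, which is absurd. If $p=a+b$ is as in Theorem \ref{thm:secant} and $p\in T_c$, then the lemma forces $[c]\in\{[a],[b]\}$, say $[c]=[a]$. In the normal form \eqref{eq:normal} this means $\one+\be_{[2l]}\in\C\one\oplus\ext^2E$, which is false.
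\end{proof}

\end{document}
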